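\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\An}{\mathcal{A}_{n}}
\newcommand{\Aone}{\mathcal{A}_{1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{A short proof of Maulik's formula for $\An$-resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maulik's formula for the reduced Gromov-Witten
invariants of the $\An$ surfaces, in every genus and curve class and with
arbitrary descendents. Localization and the classical KdV equation yield a
two-term relation between invariants of genus $g$ and genus $g-1$. The formula
follows from this relation and the string, dilaton and divisor equations by a
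single induction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\mathbb{Z}_{n+1}\subset SL_2(\mathbb{C})$ be the diagonal subgroup of
order $n+1$, and write
$$\An\rightarrow\mathbb{C}^2/\mathbb{Z}_{n+1}$$
for the minimal resolution of the quotient. The surface $\An$ inherits from
$\mathbb{C}^2$ an action of $T=(\mathbb{C}^{\ast})^2$ and a holomorphic
symplectic form. For a curve class $\beta\neq0$, the space of stable maps
$\Mbar_{g,m}(\An,\beta)$ is proper, and the symplectic form equips it with a
\textit{reduced} virtual class of dimension $g+m$.

Maulik \cite{maulik} evaluated all descendent integrals against this class by a
product formula, which Pandharipande had conjectured for $\Aone$. His proof
first reduces to degree $1$ maps to $\Aone$ by localization. Descendents of
divisors are then computed by a degeneration and known series of cotangent line
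integrals. Descendents of $1$ are the hardest part. They are removed by a rule
extracted from Givental's Virasoro constraints \cite{givental} for two toric
surfaces, by way of three further degenerations and two relative theories.

In this paper, we replace everything after the localization step by one
two-term relation. Beyond the construction of the reduced class and the standard
properties of virtual classes, we use the virtual localization formula,
Mumford's relation for the Hodge bundle, and the first KdV equation of the
Witten-Kontsevich theorem. All three already underlie the original proof.

\subsection{Gromov-Witten theory of $\An$}

Let $E_1,\dots,E_n$ be the chain of exceptional $(-2)$-curves. The positive
roots are the classes
$$\alpha_{ij}=E_i+\dots+E_{j-1},\qquad 1\leq i<j\leq n+1.$$
For $\beta\neq0$ and $\gamma_1,\dots,\gamma_m\in H^{\ast}(\An,\QQ)$, the reduced
invariants are
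$$\Big\langle\prod_{q=1}^{m}\tau_{k_q}(\gamma_q)\Big\rangle^{\An,\red}_{g,\beta}
=\int_{[\Mbar_{g,m}(\An,\beta)]^{\red}}
\prod_{q=1}^{m}\psi_q^{k_q}\,\mathrm{ev}_q^{\ast}(\gamma_q).$$
We call $k$ the \textit{level} of the insertion $\tau_k(\gamma)$. Set
$$c_b=\frac{b!}{(2b+1)!}\left(-\frac12\right)^{b}.$$

\begin{thm}[Maulik]\label{mainthm}
Let $a_1,\dots,a_r\geq1$ and $b_1,\dots,b_s\geq0$ satisfy
$\sum a_k+\sum b_l=g+r$, and let $\omega_1,\dots,\omega_s\in H^2(\An,\QQ)$.
For every positive root $\alpha$ and every $d\geq1$,
$$\Big\langle\prod_{k=1}^{r}\tau_{a_k}(1)\prod_{l=1}^{s}\tau_{b_l}(\omega_l)
\Big\rangle^{\An,\red}_{g,d\alpha}
=\frac{(2g+r+s-3)!}{(2g+s-3)!}\,d^{2g+s-3}
\prod_{k=1}^{r}c_{a_k-1}\prod_{l=1}^{s}c_{b_l}\,(\alpha\cdot\omega_l).$$
In all other nonzero curve classes, every reduced invariant is zero.
\end{thm}

The quotient of factorials stands for $\prod_{k=1}^{r}(2g+s-3+k)$, so the
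statement includes the cases with $2g+s<3$.

The relation behind our proof concerns degree $1$ maps to $\Aone$. Let $\omega$
be the divisor class of degree $1$ on the exceptional curve. We will show that
\begin{equation}\label{keyrel}
\big\langle\tau_1(1)\,\tau_0(\omega)^2\,X\big\rangle^{\red}_{g}
=-\frac14\,\big\langle\tau_0(1)\,\tau_0(\omega)^4\,X\big\rangle^{\red}_{g-1}
\end{equation}
for any product $X$ of insertions of positive level. The dilaton equation
applies on the left and the string equation on the right, so \eqref{keyrel} is a
recursion in the genus.

\subsection{Relation to other work}

The selection of localization graphs in section \ref{locsection} follows
\cite[Sections 2.3--2.4]{maulik}. We give the argument in full, for all $n$ and
$\beta$ at once. It expresses each reduced invariant as a bilinear sum of
cotangent line integrals.

The closest other work is that of K. Liu and H. Xu on Faber's intersection
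number conjecture. They evaluate these bilinear sums in
\cite[Theorems 4.5 and 4.8]{liuxu}; for the sums with $r=0$, see also Zhou
\cite[Section 2.5]{zhou}. Combined with localization, those results give a
second route to Theorem \ref{mainthm}. We owe to Liu and Xu the device of
applying the first KdV equation to both factors and then factoring the resulting
pair of cubes. Relation \eqref{keyrel} is a geometric form of the inductive step
in their Theorem 4.5.

To reach that step, Liu and Xu introduce a two-parameter family of weighted
products of $n$-point functions and prove a vanishing theorem for it by a double
induction. The initial cases require Dijkgraaf's two-point function and a
separate genus $0$ evaluation \cite[Lemmas 4.1--4.3, Theorem 4.4]{liuxu}. We
need none of these, because we apply the KdV equation inside the equivariant
theory of the surface. There every invariant is a polynomial in the torus
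weight, and the unwanted terms are visibly divisible by its square. The only
initial value is the contribution $1$ of the exceptional curve itself. That the
geometry of $\Aone$ accounts for the vanishing results of Liu and Xu was shown
by X. Liu and Pandharipande \cite{liupan}.

\subsection{Outline}

Sections \ref{notationsection} and \ref{reducedsection} set up the equivariant
reduced invariants. In section \ref{locsection}, we localize and reduce to
degree $1$ on $\Aone$. We prove \eqref{keyrel} in section \ref{kdvsection} and
solve the recursion in section \ref{evalsection}.

\section{Proof of Theorem \ref{mainthm}}

\subsection{Notation}\label{notationsection}

Let $t_1,t_2$ be the tangent weights of $T$ on $\mathbb{C}^2$, and put
$$\epsilon=t_1+t_2,\qquad w=-(n+1)t_1,\qquad w_i=w+i\epsilon,$$
so that $H_T^{\ast}(\pt,\QQ)=\QQ[w,\epsilon]$. Number the fixed points
$p_1,\dots,p_{n+1}$ of $\An$ so that $E_i$ contains $p_i$ and $p_{i+1}$. The
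tangent weights of $\An$ at $p_i$ are $w_i$ and $-w_{i-1}$. The curve $E_i$ has
tangent weight $w_i$ at $p_i$ and $-w_i$ at $p_{i+1}$.

The surface $\Aone$ is $T^{\ast}\mathbf{P}^1$, with zero section $E=E_1$. Let
$P$ and $Q$ be the equivariant classes of the fibers through $p_1$ and $p_2$.
Both are lifts of $\omega$, and modulo $\epsilon$ we have
\begin{equation}\label{fibers}
P|_{p_1}=w,\qquad Q|_{p_2}=-w,\qquad P|_{p_2}=Q|_{p_1}=0,\qquad P-Q=w.
\end{equation}

The letters $X,Y$ denote products of insertions. A sum over $X=X_1X_2$ runs over
all ways of distributing the marked points of $X$ between two ordered, possibly
empty, groups.

\subsection{Reduced classes}\label{reducedsection}

We recall the definition from \cite{okpan} and \cite[Section 2.2]{maulik}. For
$\beta\neq0$, the symplectic form gives a surjection from the obstruction sheaf
of $\Mbar_{g,m}(\An,\beta)$ to a trivial line bundle of weight $\epsilon$. The
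reduced obstruction theory is obtained by passing to the kernel. The ordinary
and reduced classes are therefore intersections of the same cone with the zero
sections of a bundle and of a subbundle, the quotient being this line bundle. By
the excess intersection formula,
\begin{equation}\label{comparison}
[\Mbar_{g,m}(\An,\beta)]^{\mathrm{vir}}
=\epsilon\cdot[\Mbar_{g,m}(\An,\beta)]^{\red}
\end{equation}
as $T$-equivariant classes.

Since the moduli space is proper, equivariant integrals against either class lie
in $\QQ[w,\epsilon]$. The string, dilaton and divisor equations hold for the
ordinary equivariant invariants, with no exceptional cases as $\beta\neq0$.
Dividing by $\epsilon$ shows that they hold for the reduced invariants too.

For a product $X$ of equivariant insertions, let
$$\langle X\rangle^{w}_{g,\beta}\in\QQ[w]$$
be the equivariant reduced invariant evaluated at $\epsilon=0$. By
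\eqref{comparison}, it is the coefficient of $\epsilon$ in the ordinary
equivariant invariant. Its value at $w=0$ is the nonequivariant reduced
invariant. If the integrand has degree $g+m$, it does not depend on $w$.

\subsection{Degree and $\An$ dependence}\label{locsection}

For $X=\prod_{q=1}^{m}\tau_{k_q}(\gamma_q)$ and a fixed point $p$, define
$$V^{p}_{h}(z;X)=\int_{\Mbar_{h,m+1}}\frac{1}{z-\psi_{m+1}}
\prod_{q=1}^{m}\gamma_q|_{p}\,\psi_q^{k_q},$$
with the restrictions $\gamma_q|_p$ taken at $\epsilon=0$. We use the customary
conventions for unstable localization vertices:
$$\int_{\Mbar_{0,1}}\frac{1}{z-\psi_1}=z,\qquad
\int_{\Mbar_{0,2}}\frac{\psi_1^k}{z-\psi_2}=(-z)^k,\qquad
\int_{\Mbar_{0,2}}\frac{1}{(z_1-\psi_1)(z_2-\psi_2)}=\frac{1}{z_1+z_2}.$$

\begin{prop}\label{locprop}
If $\beta=d\alpha_{ij}$ with $d\geq1$, then
\begin{equation}\label{bilinear}
\langle X\rangle^{w}_{g,\beta}=\frac{(-w^2)^{g-1}}{d}
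\sum_{\substack{g_1+g_2=g\\X=X_1X_2}}
V^{p_i}_{g_1}\Big(\frac wd;X_1\Big)\,V^{p_j}_{g_2}\Big(-\frac wd;X_2\Big).
\end{equation}
For every other $\beta\neq0$, we have $\langle X\rangle^{w}_{g,\beta}=0$.
\end{prop}

\begin{proof}
Virtual localization \cite{grabpan} (see \cite{liu} for toric targets) writes
the ordinary equivariant invariant as a sum over connected decorated graphs
$\Gamma$. The contribution of $\Gamma$ is $1/|\mathrm{Aut}\,\Gamma|$ times the
product of the following factors.

An edge is a degree $d$ cover of some $E_i$, totally ramified over the two fixed
points. Its factor is
\begin{equation}\label{edge}
\frac1d\cdot
\frac{\prod_{|k|<d}(\epsilon+kw_i/d)}{\prod_{0<|k|\leq d}(kw_i/d)}
=-\frac{\epsilon}{dw^2}\,\big(1+O(\epsilon)\big).
\end{equation}
The numerator lists the weights on $H^1$ of the pulled-back normal bundle of
$E_i$. The denominator lists the nonzero weights on $H^0$ of the pulled-back
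tangent bundle.

A vertex lies over some $p_i$ and has a genus $h$, a set $I$ of markings, and
$v\geq1$ incident edges. Its factor is
\begin{equation}\label{vertex}
(-w_{i-1}w_i)^{v-1}\int_{\Mbar_{h,v+|I|}}
\frac{\Lambda^{\vee}(w_i)\,\Lambda^{\vee}(-w_{i-1})}{\prod_{e}(z_e-\psi_e)}
\prod_{q\in I}\gamma_q|_{p_i}\,\psi_q^{k_q}.
\end{equation}
Here $\Lambda^{\vee}(x)=x^h-\lambda_1x^{h-1}+\dots+(-1)^h\lambda_h$. An incident
edge $e$ of degree $d$ has $z_e=w_i/d$ if it covers $E_i$, and $z_e=-w_{i-1}/d$
if it covers $E_{i-1}$.

No $z_e$ vanishes along $\epsilon=0$. Hence \eqref{vertex} can have a pole there
only through the unstable term $1/(z_1+z_2)$. This happens exactly for an
unmarked genus $0$ vertex with two edges, which cover $E_{i-1}$ and $E_i$ with
the same degree $d$. Call such a vertex a \textit{joint}. Its factor is
\begin{equation}\label{joint}
\frac{-w_{i-1}w_i}{\epsilon/d}=-\frac{dw^2}{\epsilon}\,\big(1+O(\epsilon)\big).
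\end{equation}

Group the edges of $\Gamma$ into maximal chains linked by joints. A chain covers
consecutive curves $E_i,\dots,E_{j-1}$ with a common degree $d$, and has one
more edge than it has joints. By \eqref{edge} and \eqref{joint}, its edges and
joints together contribute $-\epsilon/(dw^2)+O(\epsilon^2)$. All other factors
are regular along $\epsilon=0$. Thus only graphs with a single chain affect the
coefficient of $\epsilon$, and there are none unless $\beta$ has the form
$d\alpha_{ij}$.

For $\beta=d\alpha_{ij}$, such a graph has no automorphisms. It is specified by
distributing the genus and the markings between its two ends, which lie over
$p_i$ and $p_j$. By Mumford's relation \cite{mumford},
$$\Lambda^{\vee}(w)\,\Lambda^{\vee}(-w)=(-w^2)^h,$$
the factors of the two ends at $\epsilon=0$ are
$(-w^2)^{g_1}V^{p_i}_{g_1}(w/d;X_1)$ and $(-w^2)^{g_2}V^{p_j}_{g_2}(-w/d;X_2)$.
Multiplying by $-1/(dw^2)$ and summing gives \eqref{bilinear}.
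\end{proof}

This proves the vanishing assertion of Theorem \ref{mainthm}. From now on, a
bracket without a curve class refers to the class $E$ on $\Aone$.

\begin{cor}\label{reduction}
Under the hypotheses of Theorem \ref{mainthm},
$$\Big\langle\prod_{k}\tau_{a_k}(1)\prod_{l}\tau_{b_l}(\omega_l)
\Big\rangle^{\An,\red}_{g,d\alpha}
=d^{2g+s-3}\prod_{l}(\alpha\cdot\omega_l)\cdot
\Big\langle\prod_{k}\tau_{a_k}(1)\prod_{l}\tau_{b_l}(\omega)
\Big\rangle^{\red}_{g}.$$
\end{cor}

\begin{proof}
Let $\alpha=\alpha_{ij}$, and choose the equivariant lift of $\omega_l$ that
vanishes at $p_j$. Since
$\omega_l|_{p_k}-\omega_l|_{p_{k+1}}=(E_k\cdot\omega_l)\,w_k$ for each $k$, this
lift restricts to $(\alpha\cdot\omega_l)\,w$ at $p_i$, modulo $\epsilon$. On
$\Aone$, lift $\omega$ to $P$. Both invariants are independent of $w$, so we may
evaluate \eqref{bilinear} at $w=d$ for the first and at $w=1$ for the second.
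The two expressions then agree term by term, up to the factor
$d^{2g-3}\prod_l\big(d\,(\alpha\cdot\omega_l)\big)$.
\end{proof}

\subsection{KdV rule}\label{kdvsection}

Let
$\langle\tau_{k_1}\cdots\tau_{k_m}\rangle^{\pt}_{h}
=\int_{\Mbar_{h,m}}\psi_1^{k_1}\cdots\psi_m^{k_m}$,
taken to be zero if $(h,m)$ is unstable. All terms of negative genus are zero.
By the Witten-Kontsevich theorem \cite{witten,kontsevich}, the series
$F=\sum_h\langle\exp(\sum_kx_k\tau_k)\rangle^{\pt}_h$ satisfies the KdV
equation, which we use in its once-integrated form
$$\frac{\partial^2F}{\partial x_1\partial x_0}
=\frac1{12}\frac{\partial^4F}{\partial x_0^4}
+\frac12\left(\frac{\partial^2F}{\partial x_0^2}\right)^2.$$
Differentiate in $x_k$ and compare coefficients, the genus of each term being
fixed by dimension. For every monomial $Z$ in the $\tau_i$, we obtain
\begin{equation}\label{kdv}
\langle\tau_k\tau_1\tau_0Z\rangle^{\pt}_{g}
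=\frac1{12}\langle\tau_k\tau_0^4Z\rangle^{\pt}_{g-1}
+\sum_{\substack{h\geq0\\Z=Z'Z''}}
\langle\tau_0^2Z'\rangle^{\pt}_{h}\,
\langle\tau_k\tau_0^2Z''\rangle^{\pt}_{g-h}.
\end{equation}

\begin{prop}\label{kdvprop}
Relation \eqref{keyrel} holds for every $g\geq1$ and every product $X$ of
insertions $\tau_k(1)$ and $\tau_k(\omega)$ with $k\geq1$.
\end{prop}

\begin{proof}
Let $(D,p,z)$ be either $(P,p_1,w)$ or $(Q,p_2,-w)$, so that $D|_p=z$. For a
product $Y$ of equivariant insertions, let $Y|_p$ be the result of replacing
each $\tau_k(\gamma)$ by $\gamma|_p\,\tau_k$, at $\epsilon=0$. Take $Z=Y|_p$ in
\eqref{kdv}, multiply by $w^2z^{-k-1}$, and sum over $k\geq0$:
\begin{align*}
V^p_g\big(z;\tau_1(D)\tau_0(D)Y\big)
={}&\frac{1}{12w^2}\,V^p_{g-1}\big(z;\tau_0(D)^4Y\big)\\
&+\sum_{\substack{h\geq0\\Y=Y'Y''}}
\big\langle\tau_0^2\,Y'|_p\big\rangle^{\pt}_{h}\;
V^p_{g-h}\big(z;\tau_0(D)^2Y''\big).
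\end{align*}
Each $V^p$ here has at least three special points, so no unstable convention is
involved.

Since $D$ vanishes at the other fixed point, all insertions of $D$ in
\eqref{bilinear} lie on the vertex over $p$. Substituting the last identity at
that vertex gives
\begin{equation}\label{linearized}
\begin{split}
\big\langle\tau_1(D)\tau_0(D)Y\big\rangle^{w}_{g}
={}&-\frac1{12}\big\langle\tau_0(D)^4Y\big\rangle^{w}_{g-1}\\
&+\sum_{\substack{h\geq0\\Y=Y'Y''}}(-w^2)^h\,
\big\langle\tau_0^2\,Y'|_p\big\rangle^{\pt}_{h}\,
\big\langle\tau_0(D)^2Y''\big\rangle^{w}_{g-h}.
\end{split}
\end{equation}

Fix an equivariant lift of $X$. Take $Y=\tau_0(Q)X$ when $D=P$, and
$Y=\tau_0(P)X$ when $D=Q$. In both cases, the sum in \eqref{linearized} is
divisible by $w^2$. This is clear for the terms with $h\geq1$, because every
bracket is a polynomial in $w$. The terms with $h=0$ are zero. Indeed, the only
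level $0$ factor of $Y$ restricts to zero at $p$, while $m$ factors of positive
level give a class of degree at least $m$ on $\Mbar_{0,m+2}$, which has
dimension $m-1$.

Subtracting the two instances of \eqref{linearized}, we find
\begin{multline*}
\big\langle\big(\tau_1(P)-\tau_1(Q)\big)\,\tau_0(P)\tau_0(Q)X\big\rangle^w_g\\
\equiv-\frac1{12}\big\langle\big(\tau_0(P)^3-\tau_0(Q)^3\big)\,
\tau_0(P)\tau_0(Q)X\big\rangle^w_{g-1}\pmod{w^2}.
\end{multline*}
By \eqref{fibers} and multilinearity, $\tau_1(P)-\tau_1(Q)=w\,\tau_1(1)$ and
$$\tau_0(P)^3-\tau_0(Q)^3
=w\,\tau_0(1)\big(\tau_0(P)^2+\tau_0(P)\tau_0(Q)+\tau_0(Q)^2\big).$$
Divide by $w$ and set $w=0$. Both $P$ and $Q$ become $\omega$, and the result is
\eqref{keyrel}.
\end{proof}

\subsection{Evaluation for $\Aone$}\label{evalsection}

Consider a product
$X=\prod_{k=1}^{r}\tau_{a_k}(1)\prod_{l=1}^{s}\tau_{b_l}(\omega)$ with all
$a_k\geq1$, and define $g$ by $\sum a_k+\sum b_l=g+r$. Put
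$$c(X)=\prod_kc_{a_k-1}\prod_lc_{b_l},\qquad N=2g+s-2,\qquad
(N)_r=N(N+1)\cdots(N+r-1).$$
The constants $c_b$ satisfy
\begin{equation}\label{ratio}
c_0=1,\qquad -\tfrac14\,c_{b-1}=(2b+1)\,c_b\quad(b\geq1).
\end{equation}

\begin{prop}\label{evalprop}
We have $\langle X\rangle^{\red}_g=(N)_r\,c(X)$.
\end{prop}

\begin{proof}
We use induction on the total level $\sum a_k+\sum b_l$. Assume the formula for
all products of smaller total level than $X$.

\medskip
\noindent\textit{Insertions $\tau_0(\omega)$.}
Since $\omega^2=0$, the divisor equation expresses
$\langle\tau_0(\omega)X\rangle^{\red}_g-\langle X\rangle^{\red}_g$ as a sum of
$r$ terms, in each of which one factor $\tau_{a_k}(1)$ of $X$ is replaced by
$\tau_{a_k-1}(\omega)$. By induction, each term equals $(N+1)_{r-1}\,c(X)$.
Their sum is
$$\big((N+1)_r-(N)_r\big)\,c(X).$$
Hence the formula holds for $X$ if and only if it holds for $\tau_0(\omega)X$,
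and we may add or delete factors $\tau_0(\omega)$ freely. In particular, total
level $0$ reduces to the empty product, for which \eqref{bilinear} gives
$\langle\ \rangle^{\red}_0=(-w^2)^{-1}\cdot w\cdot(-w)=1$.

\medskip
\noindent\textit{Insertions $\tau_1(1)$.}
If $X=\tau_1(1)X'$, the dilaton equation and induction give
$$\langle X\rangle^{\red}_g=(N+r-1)\langle X'\rangle^{\red}_g
=(N+r-1)\,(N)_{r-1}\,c(X')=(N)_r\,c(X).$$

\medskip
\noindent\textit{The remaining case.}
We may now assume that $X$ is nonempty, all $a_k\geq2$, and all $b_l\geq1$. Then
$g\geq1$, and Proposition \ref{kdvprop} applies. Let $X^{(q)}$ be obtained from
$X$ by lowering the level of the $q$-th factor by one. The dilaton and string
equations turn \eqref{keyrel} into
$$(2g+r+s)\,\big\langle\tau_0(\omega)^2X\big\rangle^{\red}_g
=-\frac14\sum_{q=1}^{r+s}
\big\langle\tau_0(\omega)^4X^{(q)}\big\rangle^{\red}_{g-1}.$$
By induction, the $q$-th bracket on the right is $(N+2)_r\,c(X^{(q)})$. By
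\eqref{ratio},
$$-\frac14\sum_{q}c(X^{(q)})
=\Big(\sum_k(2a_k-1)+\sum_l(2b_l+1)\Big)\,c(X)=(2g+r+s)\,c(X).$$
Cancelling $2g+r+s>0$ leaves
$\langle\tau_0(\omega)^2X\rangle^{\red}_g=(N+2)_r\,c(X)$. This is the formula
for $\tau_0(\omega)^2X$, so it holds for $X$ as well.
\end{proof}

Since $(N)_r$ is the quotient of factorials in Theorem \ref{mainthm}, the
theorem follows from Corollary \ref{reduction} and Propositions \ref{locprop}
and \ref{evalprop}.

\end{document}
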